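\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\simp}{\Delta^{\circ}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Fa}{\mathrm{Fa}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\itm}[1]{\textbf{\textit{#1.}}}

\newtheorem{thm}{\textsc{Theorem}}[section]
\newtheorem{lema}[thm]{\textsc{Lemma}}
\newtheorem{prop}[thm]{\textsc{Proposition}}
\newtheorem{cor}[thm]{\textsc{Corollary}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{\textsc{Definition}}
\newtheorem{obs}[thm]{Remark}
\newenvironment{num}{\medskip\refstepcounter{thm}\noindent{\bf(\thethm)}}{\par}

\begin{document}

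\title{Simple functors and geometric realizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The simple functor $\s$ of a simplicial descent category $(\D,\E)$ is known to be left adjoint to the constant functor on homotopy categories. We study whether it computes colimits in the $\infty$-categorical localization $\X$ of $(\D,\E)$. For additive $\D$ we prove that it does as soon as these colimits exist. We also prove that homotopy coherent simplicial objects can be rectified if and only if $\X$ has geometric realizations, and that this is automatic when $\X$ has finite limits. No infinite coproducts and no fibrations are assumed. For general $\D$ the statement is false: we construct a pointed simplicial descent category whose localization is additive, complete and cocomplete, and whose simple functor is not the geometric realization.
\end{abstract}

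\section*{Introduction}

The total complex of a positive double complex and the diagonal of a bisimplicial set compute a colimit of infinite shape by a formula which is finite in each degree. B.~Rodr\'iguez Gonz\'alez axiomatized such formulas in \cite{R1}. A \textit{simplicial descent category} is a category $\D$ with finite coproducts, a class $\E$ of weak equivalences, and a \textit{simple functor} $\s:\simp\D\to\D$ subject to five axioms. Her main theorem \cite[Theorem 5.1]{R1} says that $\s$ becomes left adjoint to the constant functor $c$ after inverting the degreewise weak equivalences, and inverse to $c$ after inverting $\s^{-1}\E$.

This universal property only tests $\s X$ against zigzags of strict simplicial maps. If $\X=L(\D,\E)$ is the $\infty$-categorical localization, there is a comparison functor
$$\Theta:L(\simp\D)\longrightarrow\simp\X=\mathrm{Fun}(\simp,\X)$$
from strict to homotopy coherent simplicial objects. One would like to know that $\s X$ is the colimit of $\Theta X$ in $\X$ and, better still, that $\Theta$ is an equivalence.

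Rectification theorems of this kind are known for combinatorial simplicial model categories \cite[4.2.4.4]{L} and for cofibration categories with suitable infinite coproducts \cite[\S7.9]{C}. When only finite coproducts are available, the results of \cite[\S7.6]{C} cover finite direct diagrams, but not simplicial ones. The later work \cite{R2} on realizable homotopy colimits, and the work \cite{A} on chain complexes, formulate the universal property in terms of strict diagrams. Our first result settles both questions for additive categories, which include the chain complexes and, dually, the mixed Hodge complexes of \cite{R1}.

\medskip\noindent\textbf{Theorem \ref{main}.}
\textit{Let $(\D,\E,\s)$ be a simplicial descent category with $\D$ additive.\\
\itm{i} The following are equivalent.
\begin{enumerate}
\item For each $X\in\simp\D$, the object $\s X$ is the colimit of $\Theta X$ in $\X$.
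\item For each $X\in\simp\D$, the diagram $\Theta X$ has a colimit in $\X$.
\item $\Theta$ is fully faithful.
\item For each $A\in\D$, the simple of the complex $\cdots\xrightarrow{0}A\xrightarrow{0}A$ is the coproduct of the objects $\Sigma^nA$, $n\ge0$, in the ordinary category $\D[\E^{-1}]$.
\end{enumerate}
\itm{ii} $\Theta$ is an equivalence if and only if $\X$ has geometric realizations.\\
\itm{iii} If $\X$ has finite limits, then $\Theta$ is an equivalence.}

\medskip
These conditions do not always hold (example \ref{exadd}). The natural conjecture is then that, in any simplicial descent category, $\s$ computes geometric realizations whenever $\X$ has them. We disprove it, even for additive $\X$.

\medskip\noindent\textbf{Theorem \ref{exotic}.}
\textit{There is a pointed simplicial descent category whose localization $\X$ is additive and has all small limits and colimits, and a simplicial object $X$ in it such that $\s X$ is not equivalent to the colimit of $\Theta X$.}

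\medskip
So the additivity of $\D$ in theorem \ref{main} cannot be replaced by that of $\X$. The \textit{existence} of geometric realizations does survive this weakening, which gives a classification.

\medskip\noindent\textbf{Corollary \ref{class}.}
\textit{A small additive $\infty$-category with finite limits is the localization of a pointed simplicial descent category if and only if it has geometric realizations.}

\medskip
The obstacle to rectification is that a coherent chain complex involves infinitely many homotopies with the same target. We remove it by factoring each differential through a new object. The resulting \textit{factored complexes} are built from free diagrams in three steps, so they can always be rectified. We then show that strict and coherent complexes are the same localization of the $\infty$-category of factored complexes. This is inspired by Auslander's way of passing from an algebra to one of finite global dimension \cite{Au}. To return to simplicial objects we use the coherent Dold--Kan correspondence of Joyal and Walde \cite{W}.

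Section 1 introduces $\Theta$ and the Dold--Kan functor, and section 2 contains the two counterexamples. Factored complexes are studied in section 3. The main theorem is proved in section 4.

\section*{Notations and preliminaries}

\begin{num}
We write $\simp\D$ for the simplicial objects of $\D$, $c$ for the constant functor and $\mathrm D$ for the diagonal. Classes of weak equivalences are saturated, and diagram categories carry the objectwise ones. Suppose that $\D$ has finite coproducts and that $\E$ is closed under them. A \textit{simplicial descent structure} \cite[Definition 1.1]{R1} is a triple $(\s,\mu,\lambda)$ such that:
\begin{itemize}
\item[(S1)] $\s:\simp\D\to\D$ preserves finite coproducts up to weak equivalence;
\item[(S2)] $\mu:\s\mathrm D\dashrightarrow\s\s$ is a zigzag of natural weak equivalences;
\item[(S3)] so is $\lambda:\s c\dashrightarrow1$, and the composites $\s\dashrightarrow\s c\s\dashrightarrow\s$ and $\s\dashrightarrow\s\s c\dashrightarrow\s$ given by $\mu$ and $\lambda$ are identities in the localized functor category;
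\item[(S4)] $\s$ takes degreewise weak equivalences to weak equivalences;
\item[(S5)] $\s(cA\to A\boxtimes\Delta[1])\in\E$ for all $A\in\D$, where $(A\boxtimes K)_n=\coprod_{K_n}A$.
\end{itemize}
It is \textit{pointed} if $\D$ has a zero object.
\end{num}

\begin{num}\label{facts}
Let $\M$ denote the category $\simp\D$ with the larger class of weak equivalences $\mathcal S=\s^{-1}\E$. We use the following results from \cite[1.5, 4.2, 4.9, 5.1]{R1}.
\begin{itemize}
\item[(R1)] A simple functor takes simplicial homotopy equivalences, and in particular augmentations with an extra degeneracy, to weak equivalences. The diagonal is a simple functor on $\M$.
\item[(R2)] $\M$ is a category of cofibrant objects in the sense of Brown. Its cofibrations are the maps which are degreewise of the form $A\to A\sqcup B$, and $X\boxtimes\Delta[1]$ is a functorial cylinder.
\item[(R3)] The functors $\s:\M\rightleftarrows\D:c$ are inverse up to zigzags of natural weak equivalences. For the degreewise weak equivalences, $\s$ is left adjoint to $c$: the unit and the counit $\lambda$ are natural zigzags satisfying the triangle identities in the localized functor categories.
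\end{itemize}
By (R2), diagrams in $\M$ form a category of cofibrant objects with the objectwise structure. So do pointed diagrams, when $\D$ is pointed.
\end{num}

\begin{num}
We write $L$ for $\infty$-categorical localization, taken in a larger universe if necessary. A \textit{geometric realization} is a colimit indexed by $\simp$. We need the following facts, which appear in dual form in \cite[\S\S7.1, 7.5--7.7]{C}.
\begin{itemize}
\item[(C1)] If $\mathcal N$ is a category of cofibrant objects, then $L\mathcal N$ has finite colimits, and each of its morphisms has the form $w^{-1}f$ with $f,w$ in $\mathcal N$. A functor from $L\mathcal N$ to a finitely cocomplete $\infty$-category preserves finite colimits if and only if its restriction to $\mathcal N$ preserves the initial object and pushouts along cofibrations.
\item[(C2)] Let $F$ be a conservative, finite colimit preserving functor between finitely cocomplete $\infty$-categories. Suppose that each morphism $FA\to B$ is homotopic to a composite $FA\xrightarrow{Ff}FA'\simeq B$. Then $F$ is an equivalence.
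\item[(C3)] $L$ commutes with small products of categories of cofibrant objects.
\item[(C4)] A functor with a fully faithful left or right adjoint is a localization at the class of morphisms which it inverts.
\end{itemize}
\end{num}

\section{Strict and coherent simplicial objects}

Fix a simplicial descent category $(\D,\E,\s)$ and put $\X=L\D$. By (R3) we may identify $\X$ with $L\M$, and $L(\simp\D)$ with $L(\simp\M)$. By (C1), these have finite colimits and $\Theta$ preserves them. The zigzags in (R3) also give an adjunction of $\infty$-categories $\s:L(\simp\D)\rightleftarrows\X:c$.

\begin{defi}
An object $X\in\simp\D$ is \textit{realized} if the unit $\Theta X\to c\s X$ is a colimit cocone. Equivalently, for each $A\in\X$ the map
$$\Map(\s X,A)\simeq\Map(X,cA)\longrightarrow\Map(\Theta X,cA)$$
is an equivalence.
\end{defi}

Realized objects are closed under retracts and finite colimits in $L(\simp\D)$. Constant objects are realized, because $\lambda$ is invertible and $\simp$ is weakly contractible.

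\begin{defi}
Let $\K$ be the pointed category with objects $0,a_0,a_1,\dots$ whose only nonzero, nonidentity morphisms are $d:a_{k+1}\to a_k$. For a pointed $\infty$-category $\Y$, let $\Ch(\Y)$ be the $\infty$-category of pointed functors $\K\to\Y$.

There is a functor $\rho:\simp_{\mathrm{inj}}\to\K$ with $\rho[n]=a_n$, $\rho(d_0)=d$ and $\rho(d_i)=0$ for $i>0$. If $\Y$ has finite coproducts, the \textit{Dold--Kan functor} $\Gamma:\Ch(\Y)\to\simp\Y$ sends $C$ to the left Kan extension of $C\rho$, so that
$$(\Gamma C)_n=\coprod_{[n]\twoheadrightarrow[i]}C_i .$$
\end{defi}

Thus $\Gamma C$ and $C\rho$ have the same colimit, if either has one. Moreover $\Gamma$ commutes with functors preserving finite coproducts.

\begin{lema}\label{DK}\mbox{}\\
\itm{i} If $\Y$ is an additive $\infty$-category with finite colimits, then $\Gamma:\Ch(\Y)\to\simp\Y$ is an equivalence.\\
\itm{ii} If $\D$ is additive, then so is $\X$, and $\Gamma:L\Ch(\M)\to L(\simp\M)$ is an equivalence.
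\end{lema}

\begin{proof}
Part \textit{i} is the correspondence of Joyal and Walde \cite{W}. We check that it is given by $\Gamma$. Let $\mathcal P$ be the free additive $\infty$-category on $\simp$, and $\mathcal P'$ the free one on the pointed category $\K$. Then $\Gamma$ is restriction along an additive functor $\kappa:\mathcal P\to\mathcal P'$. By the classical Dold--Kan theorem, $\kappa$ is fully faithful on homotopy categories. All the mapping spectra involved are finite sums of sphere spectra, so $\kappa$ is fully faithful. By induction on $n$, each $a_n$ is the cofiber of a split monomorphism between objects in the image of $\kappa$. Hence $\kappa$ is an equivalence on idempotent completions, and the extension to $\mathcal P'$ of an additive functor $\mathcal P\to\Y$ takes its values in $\Y$.

We turn to \textit{ii}. The direct sum of $\D$ preserves weak equivalences, so it is still a product and a coproduct in $\X$, and the shear maps remain invertible. So $\X$ is additive.

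Apply the classical theorem in the idempotent completion of $\M$. It shows that $\Gamma:\Ch(\M)\to\simp\M$ is fully faithful, and that each $X\in\simp\M$ is a natural retract of $GX=\Gamma(X_\bullet,\sum(-1)^id_i)$. The functor $\Gamma$ also preserves and reflects weak equivalences. Let $e$ be the idempotent of $GX$ with image $X$. The complex
$$\cdots\xrightarrow{1-e}GX\xrightarrow{\ e\ }GX\xrightarrow{1-e}GX$$
maps to $X$ by a chain homotopy equivalence. Apply $\Gamma$ in this new direction, and take the diagonal with the simplicial direction internal to $\M$. By (R1) we get a natural degreewise weak equivalence $X'\to X$. The object $X'$ is in the image of $\Gamma$, since $e$ comes from a chain map. Therefore the inclusion of that image induces an equivalence on localizations.
\end{proof}

Assume that $\D$ is additive. For $C\in\Ch(\D)$, we call $t(C)=\s\Gamma C$ the \textit{simple of $C$}, and say that $C$ is realized if $\Gamma C$ is. We write $\sigma_{<n}C\subset C$ and $\sigma_{\ge n}C=C/\sigma_{<n}C$ for the brutal truncations. Note that
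\begin{equation}\label{skel}
\Theta\Gamma C\simeq\operatorname{colim}_n\Theta\Gamma\sigma_{<n}C,
\end{equation}
because this sequence is eventually constant in each degree.

\begin{lema}\label{bounded}
Let $\D$ be additive. The functors $t$ and $\Theta\Gamma$ take degreewise split exact sequences to cofiber sequences, and $t(C[1])\simeq\Sigma t(C)$. The cone of a map between realized complexes is realized. Bounded complexes are realized.
\end{lema}

\begin{proof}
The functor $\Gamma$ takes the inclusion in a degreewise split exact sequence to a cofibration of $\simp\M$, and preserves pushouts along it. This gives the first claim, since $\s$ and $\Theta$ preserve finite colimits.

The simplicial object $\Gamma\mathrm{Cone}(1_C)$ is simplicially contractible, so both its simple and its colimit in $\X$ vanish. The next two claims follow, because the cone of $C\to C'$ is the pushout of $\mathrm{Cone}(1_C)\leftarrow C\to C'$. Finally, a bounded complex is an iterated cone of complexes concentrated in degree $0$, and $\Gamma$ takes those to constant objects.
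\end{proof}

\section{Examples}

In the first example a simplicial object has a colimit which differs from its simple. In the second one the same happens although all colimits exist.

\begin{num}\label{exadd} \textbf{An additive example.}
Let $\D$ be the category of sequences $V=(V^r)_{r\ge0}$ of positive chain complexes of $\mathbb Q$-vector spaces. Let $\E$ consist of the maps which induce isomorphisms
\begin{itemize}
\item on $H_i(V^r)$ whenever $i<r$, and
\item on $H_r(V^r)$ for all but finitely many $r$.
\end{itemize}
This class is closed under finite sums. It is saturated, because the second condition is invertibility in the category of sequences of vector spaces modulo finitely supported ones.

We claim that the total complex is a simple functor. Since $\E$ contains the quasi-isomorphisms, all the axioms except (S4) follow from \cite[2.4]{R1}. For $X\in\simp\D$, let $T^r$ be the total complex of the degreewise good truncation $\tau_{<r}X^r$. Then $H_i(\s X^r)=H_i(T^r)$ for $i<r$, and there is an exact sequence
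$$H_{r+1}(T^r)\to\operatorname{coker}\bigl(H_r(X_1^r)\to H_r(X_0^r)\bigr)\to H_r(\s X^r)\to H_r(T^r)\to0 .$$
A degreewise weak equivalence induces a quasi-isomorphism on every $T^r$, and an isomorphism on the cokernel for almost all $r$. So (S4) follows from the five lemma.

Now let $C\in\Ch(\D)$ have zero differential, with $C_n$ equal to $\mathbb Q$ placed at $r=n$ in chain degree $0$. Then $t(C)^r$ is quasi-isomorphic to $\mathbb Q[r]$ for all $r$, so $t(C)\not\simeq0$. On the other hand $t(\sigma_{<n}C)\simeq0$ for every $n$. By lemma \ref{bounded} and (\ref{skel}), the colimit of $\Theta\Gamma C$ exists and is $0$. Hence $C$ is not realized.
\end{num}

\begin{num} \textbf{Nilpotent cohomology classes.}
In the rest of this section vector spaces are over $\F=\F_2$. For a pointed simplicial set $Z$, let $\F Z$ be the reduced free simplicial vector space. Put $S=\Gamma(\F[1])$, the nerve of $\mathbb Z/2$. Pointed maps $\theta:Z\to S$ are normalized $1$-cocycles, and have classes $[\theta]\in H^1(Z;\F)$. Set
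$$\delta_\theta^j:\F Z\to\F Z\otimes S^{\otimes j},\qquad z\mapsto z\otimes\theta(z)^{\otimes j}.$$
On homotopy groups this is the cap product with $[\theta]^j$. It vanishes if $[\theta]^j=0$, and its vanishing implies $[\theta]^{j+1}=0$. So $[\theta]$ is nilpotent if and only if some $\delta^j_\theta$ is zero on homotopy groups. For a linear map $q:V\to\F Z\otimes S^{\otimes k}$ we write $\theta^jq=(\delta_\theta^j\otimes1)q$.
\end{num}

\medskip
We define a category $\D$. An object $A$ consists of:
\begin{itemize}
\item a simplicial vector space $V$, a pointed simplicial set $Z$ and a linear map $\sigma:\F Z\to V$;
\item a vector space $N$ and pointed maps $\theta_u:Z\to S$ depending linearly on $u\in N$;
\item for each $u\in N$, an integer $k_u\ge1$ and a linear map $q_u:V\to\F Z\otimes S^{\otimes k_u}$ with $q_u\sigma=\delta_{\theta_u}^{k_u}$. We require $k_0=1$ and $q_0=0$, but no linearity in $u$.
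\end{itemize}
A morphism $A\to A'$ consists of maps $f_V:V\to V'$ and $f_Z:Z\to Z'$ commuting with $\sigma$, and a linear map $g:N'\to N$, such that for all $u\in N'$
\begin{equation}\label{mor}
\theta'_uf_Z=\theta_{gu},\qquad k_{gu}\le k'_u,\qquad q'_uf_V=(f_Z\otimes1)\,\theta_{gu}^{\,k'_u-k_{gu}}q_{gu}.
\end{equation}
These conditions are stable under composition, by naturality of $\delta$.

The object with $V=0$, $Z=\ast$ and $N=0$ is a zero object. The coproduct of $A$ and $A'$ is given by $V\oplus V'$, $Z\vee Z'$ and $N\oplus N'$. The data attached to $(u,u')$ are the cocycle $(\theta_u,\theta'_{u'})$, the integer $k=\max(k_u,k'_{u'})$, and the map $\theta_u^{k-k_u}q_u\oplus(\theta'_{u'})^{k-k'_{u'}}q'_{u'}$.

Let $N^{\nil}=\{u\in N:[\theta_u]\text{ is nilpotent}\}$. It is a subspace, since $H^*(Z;\F)$ is commutative. Writing $\mathbf D_{\ge0}(\F)$ for the $\infty$-category of simplicial vector spaces, we obtain a functor
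$$F:\D\longrightarrow\mathbf D_{\ge0}(\F)\times\mathrm{Vect}^{\circ},\qquad F(A)=(V,N^{\nil}).$$
It preserves finite coproducts. Hence the class $\E$ of morphisms inverted by $F$ is saturated and closed under finite coproducts.

Let $X=(V_n,Z_n,N^n,\dots)_n$ be a simplicial object of $\D$, and let $u=(u^n)\in\lim_\Delta N^\bullet$. Any two objects of $\Delta$ are joined by maps in both directions, so $k_{u^n}$ does not depend on $n$. By (\ref{mor}), the maps $\theta_{u^n}$ and $q_{u^n}$ then commute with the simplicial operators of $X$. Taking their diagonals defines a functor
$$\s X=(\mathrm DV_\bullet,\ \mathrm DZ_\bullet,\ \textstyle\lim_\Delta N^\bullet,\dots).$$

\begin{thm}\label{exotic}
The triple $(\D,\E,\s)$ is a pointed simplicial descent category, and $F$ induces an equivalence $\X\simeq\mathbf D_{\ge0}(\F)\times\mathrm{Vect}^{\circ}$. In particular $\X$ is additive and has all small limits and colimits. There is $X\in\simp\D$ such that $\s X$ is not equivalent to the colimit of $\Theta X$.
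\end{thm}

\begin{proof}
\textit{The axioms.} Axioms (S1), (S2) and (S3) hold with canonical isomorphisms. The map in (S5) is a weak equivalence on $V$ and on $Z$, and an isomorphism on $N$, so it is in $\E$. For (S4) we use the following property.
\begin{quote}
$(\ast)$ Let $A\to A'$ be a morphism with $f_V$ a weak equivalence, and let $u\in N'$. Then $u\in N'^{\,\nil}$ if and only if $gu\in N^{\nil}$.
\end{quote}
One implication is clear. Conversely, suppose that $\delta^j_{\theta_{gu}}$ is zero on homotopy groups. By (\ref{mor}), so is $(\theta'_u)^jq'_uf_V$, and hence so is $(\theta'_u)^jq'_u$. Composing with $\sigma'$, the same holds for $\delta_{\theta'_u}^{j+k'_u}$. This proves $(\ast)$.

For $X\in\simp\D$ and $u\in\lim N^\bullet$, each $\theta_{u^n}$ factors as $Z_n\to Z_0\to\mathrm DZ_\bullet\to S$. So the nilpotent part of $\s X$ is contained in $\lim(N^\bullet)^{\nil}$. A degreewise weak equivalence induces an isomorphism on these limits and a weak equivalence on $\mathrm DV_\bullet$. By $(\ast)$, the isomorphism identifies the nilpotent parts of the simples. This proves (S4).

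\textit{The localization.} We verify the hypotheses of (C2). The functor $F\s$ inverts exactly $\mathcal S$, so the functor induced on $\X\simeq L\M$ is conservative by (C1). It preserves the zero object.

Consider a pushout along a cofibration in $\M$. Write its image under $\s$ as a square with initial vertex $A_0$, middle vertices $A_1,A_2$ and final vertex $A_3$. On $V$ and on $Z$ this is a pushout along an injection, and $N_3=N_1\times_{N_0}N_2$. By the classical Mayer--Vietoris argument, the kernel of $H^*(Z_3)\to H^*(Z_1)\times H^*(Z_2)$ has square zero. So a class on $Z_3$ is nilpotent if and only if both its restrictions are, and
$$N_3^{\nil}=N_1^{\nil}\times_{N_0^{\nil}}N_2^{\nil}.$$
By (C1), $F$ preserves finite colimits on $\X$.

Finally, consider a morphism $F(A)\to(V',N')$. Up to an equivalence of its target, it is given by an injection $f:V\to V'$ and a linear map $g:N'\to N^{\nil}$. Put $Z'=Z$, $\sigma'=f\sigma$ and $\theta'_u=\theta_{gu}$. For $u\ne0$, choose $j$ such that $\theta_{gu}^jq_{gu}$ is zero on homotopy groups. Over a field this map is then nullhomotopic, so it extends to a map $q'_u$ on $V'$. Put $k'_u=k_{gu}+j$, and also $k'_0=1$, $q'_0=0$. This defines a morphism $A\to A'$ whose image under $F$ is the given one. So $F$ induces an equivalence.

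\textit{The simplicial object.} Let $Z_n$ be the simplicial set $[m]\mapsto S_{n+1+m}$, so that $Z_\bullet$ is the total d\'ecalage of $S$. Let $\theta:Z_n\to S$ be restriction to the last $m+1$ vertices. Define $X_n$ by
$$V=\F Z_n,\quad\sigma=1,\quad N=\F,\quad\theta_1=\theta,\quad k_1=1,\quad q_1=\delta^1_\theta .$$
The extra degeneracies of the d\'ecalage show that $Z_n$ is equivalent to the discrete set $S_n$, and that $\theta:\mathrm DZ_\bullet\to S$ is a weak equivalence.

Thus $[\theta]=0$ on each $Z_n$. The second component of $FX$ is therefore constant, and its colimit is $\F$. But $H^*(S;\F)$ is a polynomial ring, so $[\theta]$ is not nilpotent on $\mathrm DZ_\bullet$. The second component of $F(\s X)$ is therefore $0$.
\end{proof}

\section{Factored complexes}

In this section $(\D,\E,\s)$ is any pointed simplicial descent category.

\begin{defi}
Let $\R$ be the pointed category generated by
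$$\cdots\to p_2\to a_1\to p_1\to a_0\to p_0$$
subject to the vanishing of the composites $p_{k+1}\to p_k$. Its nonzero, nonidentity morphisms are $a_k\to p_k$, $p_{k+1}\to a_k$ and $a_{k+1}\to a_k$, and $\K$ is a full subcategory of it. A \textit{factored complex} in $\Y$ is a pointed functor $\R\to\Y$. We write $\Fa(\Y)$ for their $\infty$-category, and $U:\Fa(\Y)\to\Ch(\Y)$ for restriction.
\end{defi}

There are comparison functors
$$\Theta_{\Fa}:L\Fa(\M)\to\Fa(\X),\qquad\Theta_{\Ch}:L\Ch(\M)\to\Ch(\X).$$
By (C1) and the saturation of $\mathcal S$, both are conservative and preserve finite colimits.

\begin{prop}\label{rect}
The functor $\Theta_{\Fa}$ is an equivalence.
\end{prop}

\begin{proof}
Let $\Y$ be $\M$ or $\X$. The free pointed diagram on an object $A$ placed at $x\in\R$ is $y\mapsto\R(x,y)\wedge A$, and each $y$ receives only finitely many nonzero morphisms. So the functors $e^p,e^a:\Fa(\Y)\to\prod_{k\ge0}\Y$, given by evaluation at all the $p_k$ and at all the $a_k$, have left adjoints $F^p,F^a$. On the arrow $p_{k+1}\to a_k$ these are
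\begin{equation}\label{free}
F^p(T):\ T_{k+1}\xrightarrow{\ 1\ }T_{k+1},\qquad F^a(T):\ T_{k+1}\longrightarrow T_k\sqcup T_{k+1}.
\end{equation}
Both take the value $T_0$ at $p_0$. For $\Y=\M$ the four functors preserve weak equivalences. By (C3) they induce adjunctions between $\prod_k\X$ and $L\Fa(\M)$. The functor $\Theta_{\Fa}$ commutes with these adjunctions, since $\M\to\X$ preserves finite coproducts.

Let $\mathcal G\subset L\Fa(\M)$ be the full subcategory of those $Y$ for which $\Theta_{\Fa}$ induces an equivalence on $\Map(Y,Y')$ for every $Y'$. It contains the free diagrams and is closed under pushouts. As $\Theta_{\Fa}$ is fully faithful on $\mathcal G$, the essential image of $\mathcal G$ has the same two properties. We show that this image contains every $Z\in\Fa(\X)$.

Define objects over $Z$ by
$$Z_1=F^pe^pZ,\qquad Z_2=Z_1\sqcup_{F^ae^aZ_1}F^ae^aZ,\qquad Z_3=Z_2\sqcup_{F^pe^pZ_2}F^pe^pZ .$$
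The counit of $(F^p,e^p)$ is invertible at each $p_k$, and hence so is $Z_3\to Z$. Now fix $k$. Write $P\to A$ for $Z(p_{k+1})\to Z(a_k)$, and put $B=Z(a_{k+1})$. Let $P_i,A_i,B_i$ be the corresponding values of $Z_i$. By (\ref{free}) we have $P_1=A_1=P$, and
$$P_2=P\sqcup_{B_1}B,\qquad A_2=P\sqcup_{P\sqcup B_1}(A\sqcup B)\simeq A\sqcup_PP_2,\qquad A_3=A_2\sqcup_{P_2}P .$$
The composite $P\to P_2\to P$ is the identity, so $A_3\to A$ is an equivalence. Thus $Z\simeq Z_3$ lies in the image of $\mathcal G$.

Given $Y'\in L\Fa(\M)$, choose $Y\in\mathcal G$ and an equivalence $\Theta_{\Fa}Y\simeq\Theta_{\Fa}Y'$. It lifts to a map $Y\to Y'$, which is invertible by conservativity. So $\mathcal G=L\Fa(\M)$.
\end{proof}

\begin{prop}\label{leftadj}
The functor $U:L\Fa(\M)\to L\Ch(\M)$ has a fully faithful left adjoint.
\end{prop}

\begin{proof}
For $C\in\Ch(\M)$ and $y\in\R$, form the pointed bar construction
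$$B_nC(y)=\coprod_{x_0,\dots,x_n}\R(x_n,y)\wedge\K(x_{n-1},x_n)\wedge\dots\wedge\K(x_0,x_1)\wedge C(x_0),$$
where the $x_i$ range over the $a_k$. Only finitely many terms are nonzero. Put $QC(y)=\mathrm D(B_\bullet C(y))$. By (R1), the functor $Q:\Ch(\M)\to\Fa(\M)$ preserves weak equivalences.

The augmentations give natural maps $\epsilon:QU\to1$ and $\nu:UQ\to1$ with $U\epsilon=\nu U$. Inserting the identity of $y\in\K$ is an extra degeneracy, so $\nu$ is a weak equivalence. Inserting an identity at the other end shows that $\epsilon$ is a weak equivalence on each free diagram $F^a(T)$. Every $B_nC$ is of this form, and $Q$ and $U$ commute with $\mathrm D$. So $\epsilon Q$ is a weak equivalence by (R1).

After localization, put $\eta=\nu^{-1}$. Both composites $\epsilon Q\circ Q\eta$ and $U\epsilon\circ\eta U$ are invertible. Hence $\eta$ induces equivalences $\Map(QC,Z)\simeq\Map(C,UZ)$. Since $\eta$ is invertible, $Q$ is fully faithful.
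\end{proof}

For a complex $C$, let $C_{k+\bullet}$ be the complex $n\mapsto C_{k+n}$.

\begin{lema}\label{kan}
Let $C\in\Ch(\X)$.\\
\itm{i} If $\X$ has finite limits, then $C$ has a pointwise right Kan extension to $\R$.\\
\itm{ii} If each $\Gamma(C_{k+\bullet})$ has a colimit, then $C$ has a pointwise left Kan extension to $\R$.
\end{lema}

\begin{proof}
For \textit{i} we need the limit of $C$ weighted by $v_k=\R(p_k,-)|_{\K}$, regarded as a functor to spaces. The weights for which this limit exists include the corepresentable ones and are closed under finite colimits. We have $v_0=\ast=\K(0,-)$, and $v_{k+1}$ is the cofiber of the inclusion $v_k\to\K(a_k,-)$. So \textit{i} follows by induction.

For \textit{ii} we need the colimit weighted by $w_k=\R(-,p_k)|_{\K}$. This weight has two points at $a_k$ and one point elsewhere. Consider the semisimplicial presheaf $[n]\mapsto\K(-,a_{k+n})$, with faces given by $\rho$, and its augmentation to $w_k$. Its value at any object contains one base simplex in each degree, and these form a contractible semisimplicial set. The other simplices at $a_m$ are as follows:
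\begin{itemize}
\item none, if $m<k$;
\item one isolated vertex, if $m=k$;
\item one $(m-k)$-simplex and its free face $d_0$, if $m>k$.
\end{itemize}
So the augmentation is a colimit in presheaves of spaces. The required weighted colimit is therefore the colimit of $C_{k+\bullet}\rho$, which is that of $\Gamma(C_{k+\bullet})$.
\end{proof}

\begin{thm}\label{complexes}
Let $\mathcal I\subset\Ch(\X)$ be the full subcategory spanned by the essential image of $\Theta_{\Ch}$.\\
\itm{i} If $\Gamma C$ has a colimit for every $C\in\mathcal I$, then $\Theta_{\Ch}$ is fully faithful.\\
\itm{ii} If $\X$ has geometric realizations or finite limits, then $\Theta_{\Ch}$ is an equivalence.
\end{thm}

\begin{proof}
By proposition \ref{rect}, restriction from $\R$ to $\K$ factors as
\begin{equation}\label{factor}
\Fa(\X)\simeq L\Fa(\M)\xrightarrow{\ U\ }L\Ch(\M)\xrightarrow{\ \Theta_{\Ch}\ }\mathcal I .
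\end{equation}
The functor $U$ is a localization, by proposition \ref{leftadj} and (C4). It inverts the same morphisms as the whole composite, because $\Theta_{\Ch}$ is conservative.

The subcategory $\mathcal I$ is stable under $C\mapsto C_{k+\bullet}$. So under each of the hypotheses, lemma \ref{kan} provides Kan extensions on one fixed side for all the objects of $\mathcal I$. Since $\K\subset\R$ is full and contains $0$, these extensions are pointed and define a fully faithful adjoint of (\ref{factor}). By (C4), the composite (\ref{factor}) is a localization too. Hence $\Theta_{\Ch}:L\Ch(\M)\to\mathcal I$ is an equivalence.

Under the hypotheses of \textit{ii}, every object of $\Ch(\X)$ extends to $\R$, so $\mathcal I=\Ch(\X)$.
\end{proof}

\section{The simple functor as geometric realization}

\begin{thm}\label{main}
Let $(\D,\E,\s)$ be a simplicial descent category with $\D$ additive.\\
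\itm{i} The following are equivalent.
\begin{enumerate}
\item Each $X\in\simp\D$ is realized.
\item For each $X\in\simp\D$, the diagram $\Theta X$ has a colimit in $\X$.
\item $\Theta$ is fully faithful.
\item For each $A\in\D$, the inclusions make $t(\bigoplus_{n\ge0}A[n])$ the coproduct of the objects $t(A[n])\simeq\Sigma^nA$ in $\D[\E^{-1}]$.
\end{enumerate}
\itm{ii} $\Theta$ is an equivalence if and only if $\X$ has geometric realizations.\\
\itm{iii} If $\X$ has finite limits, then $\Theta$ is an equivalence.
\end{thm}

\begin{proof}
Lemma \ref{DK} identifies $\Theta$ with $\Theta_{\Ch}$. So theorem \ref{complexes} gives the implication $2\Rightarrow3$, the `if' part of \textit{ii}, and \textit{iii}. The implications $3\Rightarrow1\Rightarrow2$ are clear, and they give the `only if' part of \textit{ii}. It remains to compare 1 and 4.

The object $\Theta\Gamma(\bigoplus_nA[n])$ is the coproduct of the $\Theta\Gamma(A[n])$ in $\simp\X$, since the sum is finite in each degree. Colimits commute with coproducts, so 1 implies 4.

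Assume 4. We first extend it to complexes $W\in\Ch(\D)$. Let $P$ be a positive complex of finitely generated free abelian groups. By the Eilenberg--Zilber theorem, $\Gamma(W\otimes P)$ is naturally homotopy equivalent to $\Gamma W\otimes\Gamma P$. The functor $-\otimes\Gamma P$ preserves $\mathcal S$ by (R1), and $\Gamma W$ is joined to $c\,t(W)$ by a zigzag in $\mathcal S$ by (R3). Therefore $t(W\otimes P)\cong t(t(W)\otimes P)$ in $\D[\E^{-1}]$, naturally in $P$. It follows that $t(\bigoplus_nW[n])$ is the coproduct of the $t(W[n])$ in $\D[\E^{-1}]$.

Fix $Y\in\X$. For $C\in\Ch(\D)$, put
$$m(C)=\Map(t(C),Y),\qquad m'(C)=\Map(\Theta\Gamma C,cY).$$
We show that $m(C)\to m'(C)$ is an equivalence. Let $T_n=\sigma_{\ge2n}C$ and $T=\bigoplus_nT_n$. The sum $W=\bigoplus_nT_n[-n]$ is finite in each degree, and $T_n$ is a summand of $W[n]$. So the map $\pi_0m(T)\to\prod_n\pi_0m(T_n)$ is a retract of the corresponding map for the $W[n]$, and is bijective. The same argument applies to all the shifts $T[i]$. By lemma \ref{bounded},
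$$\pi_im(T)\cong\prod_n\pi_im(T_n)\qquad\text{for all }i\ge0.$$

Next we use Milnor's telescope argument. The projections $T_n\to T_{n+1}$ define an endomorphism $\tau$ of $T$ which is nilpotent in each degree. So $1-\tau$ is an automorphism. Since $t$ is additive on homotopy categories, $\lim$ and $\lim^1$ vanish on each tower $\pi_im(T_n)$. Hence $\lim_nm(T_n)$ is contractible.

By lemma \ref{bounded} there is a tower of fiber sequences
$$m(T_n)\longrightarrow m(C)\longrightarrow m(\sigma_{<2n}C)\simeq m'(\sigma_{<2n}C).$$
Passing to the limit and using (\ref{skel}), the fiber of $m(C)\to m'(C)$ over the base point is contractible. So this map is an equivalence on loop spaces, and these are $m(C[1])$ and $m'(C[1])$. We have shown that $C[1]$ is realized for every $C$.

Any complex $C$ is the cone of a map $(\sigma_{\ge2}C)[-1]\to\sigma_{<2}C$. The source is a shift of a positive complex and the target is bounded, so $C$ is realized by lemma \ref{bounded}. Finally, each $X\in\simp\D$ is a retract of some $\Gamma C$. This proves 1.
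\end{proof}

\begin{obs}\mbox{}\\
\textsc{I.} For every additive $\D$, even when the conditions of the theorem fail, $\s$ is determined by the $\infty$-category $\X$ alone. Indeed, lemma \ref{DK} and propositions \ref{rect} and \ref{leftadj} identify $L(\simp\D)$ with the localization of $\Fa(\X)$ at the maps which are invertible at each $a_k$. Under this identification $\s$ is the left adjoint of the functor placing an object at $a_0$.\\
\textsc{II.} Suppose that the conditions of part \textit{i} hold, and let $I$ be a category with finitely many morphisms. Then the simple of the simplicial replacement of a diagram $I\to\D$, considered in \cite{R2}, is the colimit of that diagram in $\X$.\\
\textsc{III.} All the results dualize to cosimplicial descent categories and totalizations.
\end{obs}

\begin{cor}\label{class}
A small additive $\infty$-category $\X$ with finite limits is the localization of a pointed simplicial descent category if and only if it has geometric realizations.
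\end{cor}

\begin{proof}
Suppose that $\X=L\D$ with $\D$ pointed, but not necessarily additive. Evaluation at $p_0$ has a right adjoint $\X\to\Fa(\X)$, which places an object at $a_0$ and $p_0$ and zero elsewhere. The constant functor is the composite
$$\X\longrightarrow\Fa(\X)\xrightarrow{\ U\ }\Ch(\X)\xrightarrow{\ \Gamma\ }\simp\X .$$
Here $U$ has a left adjoint, by propositions \ref{rect} and \ref{leftadj} and theorem \ref{complexes}. The functor $\Gamma$ is an equivalence by lemma \ref{DK}. So the constant functor has a left adjoint, and $\X$ has geometric realizations.

The converse is a standard construction. By \cite[5.3.6.2]{L}, $\X$ embeds fully faithfully in a localization $\mathcal P$ of its presheaf $\infty$-category, preserving finite coproducts and geometric realizations. The embedding also preserves the terminal object, so $\mathcal P$ is pointed. Present $\mathcal P$ by a pointed combinatorial simplicial model category, using \cite[A.3.7.6]{L} and passing to pointed objects.

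Let $\D$ consist of the cofibrant objects which lie in the essential image of $\X$. It is closed under finite coproducts and under Bousfield--Kan homotopy colimits of simplicial objects. So it is a pointed simplicial descent category, by \cite[Theorem 3.2]{R1}. Mapping spaces are computed by zigzags $A\xleftarrow{\sim}\cdot\to\cdot\xleftarrow{\sim}B$ \cite{DK}, so they do not change on passing to a full subcategory closed under weak equivalences. Hence $L\D\simeq\X$.
\end{proof}

\begin{obs}
The hypothesis on finite limits cannot be dropped: by theorem \ref{main}, the localization in example \ref{exadd} does not have all geometric realizations. Nor need the realizations provided by the corollary be computed by the given simple functor, as theorem \ref{exotic} shows. We leave open whether this last phenomenon can occur when $\X$ is stable and $\D$ is not additive.
\end{obs}

\end{document}
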